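\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diam}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Torsion that forces a field to be totally real]{Torsion of elliptic curves that forces the ground field to be totally real}
\author{Claude}
\date{Autonomous unpublished manuscript}

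\begin{abstract}
We determine, in all degrees $d\ge2$ at once, the groups that occur on infinitely many elliptic curves over number fields of degree~$d$, but with finitely many exceptions only over totally real fields. Leaving aside the group $C_2\times C_{26}$ in degrees $d\le26$, they are $C_{13}$ and $C_{18}$ in degree~$2$, $C_2\times C_{14}$ in degree~$3$ and $C_{25}$ in degree~$5$. We deduce that exactly two groups force a field of odd degree to be normal. The proof combines Kato's finiteness theorem with a classification of the modular curves $X_1(N)$ and $X_1(2,N)$ that are disconnected by their real points.
\end{abstract}

\maketitle

\section{Introduction}

A finite Abelian group $G$ \emph{occurs infinitely often in degree~$d$} if the elliptic curves $E$ over number fields $K$ of degree~$d$ for which $G$ embeds in $E(K)$ have infinitely many $j$-invariants. We say that the pair $(d,G)$ \emph{forces} a property of number fields if $G$ occurs infinitely often in degree~$d$ and, outside a finite set of $j$-invariants, all these fields $K$ have the property. For instance, by the Weil pairing, $(2,C_3\times C_3)$ forces $K$ to be $\Q(\zeta_3)$.

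Several restrictions are known that the Weil pairing does not explain. Bosman, Bruin, Dujella and Najman \cite{bbdn} found that quadratic fields carrying a point of order $13$ or $18$ are real. Bruin and Najman \cite{bn} proved that cubic fields carrying $C_2\times C_{14}$ are normal, hence totally real. Derickx, Kamienny and Mazur \cite{dkm} studied the Galois groups of quartic fields carrying a point of order~$17$. Each of these results concerns one degree and rests on a description of the pencils of that degree on a particular modular curve. Such descriptions are unavailable in general: the gonality of $X_1(N)$ is unknown for most $N$, and the published lists of groups occurring infinitely often stop at $d=9$ \cite{nv}.

We show that one can nevertheless find all pairs that force total reality, with one group left undecided in finitely many degrees.

\begin{theorem}
\label{theorem:real}
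Let $d\ge2$, and let $G$ be a finite Abelian group. If $G\simeq C_2\times C_{26}$, assume $d\ge27$. Then $(d,G)$ forces the field to be totally real if and only if it is one of
$$
(2,C_{13}),\quad(2,C_{18}),\quad(3,C_2\times C_{14}),\quad(5,C_{25}).
$$
\end{theorem}

\begin{theorem}
\label{theorem:normal}
Let $d\ge3$ be odd, and let $G$ be any finite Abelian group. Then $(d,G)$ forces the field to be normal over\/~$\Q$ if and only if it is $(3,C_2\times C_{14})$ or $(5,C_{25})$.
\end{theorem}

For $G=C_N$, or $G=C_2\times C_N$ with $N$ even, let $X_G$ be the modular curve $X_1(N)$ or $X_1(2,N)$ over~$\Q$, and let $Y_G$ be its non-cuspidal part. A curve $X$ over $\R$ is \emph{dividing} if $X(\CC)\setminus X(\R)$ is disconnected. By Klein's classification, the topological type of a real curve is given by its genus, its number of real components and whether it is dividing. Snowden \cite{sno} counted the real components of modular curves. We need the remaining invariant.

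\begin{theorem}
\label{theorem:dividing}
Suppose that $X_G$ has positive genus. Then $X_G$ is dividing if and only if $G=C_N$ with $N\in\{13,17,18,25\}$, or $G=C_2\times C_N$ with $N\in\{10,14,16,26\}$.
\end{theorem}

Section~\ref{sec:real} relates total reality to the topology of $X_G$, and Section~\ref{sec:dividing} contains the proof of Theorem~\ref{theorem:dividing}. Section~\ref{sec:25} treats $X_1(25)$, and Section~\ref{sec:main} completes the proofs of Theorems \ref{theorem:real} and~\ref{theorem:normal}.

The argument runs as follows. By Faltings's theorem, infinitely many points of degree~$d$ come either from a function of degree~$d$ or from an Abelian variety of positive rank; see \cite{belov}. In the second case, a totally real family would give a cycle on $X_G(\R)$ with a non-zero period on a factor of positive rank of the Jacobian. These periods are multiples of central $L$-values, so they vanish by Kato's theorem. This step is in the spirit of the work of Mazur and Swinnerton-Dyer \cite{msd} on critical points of modular parametrizations along the imaginary axis. In the first case, the function has only real points above $\PP^1(\R)$, so $X_G$ is dividing. We show that a certain sign function on $(\Z/N\Z)^\times$ must then be a character, which rarely happens.

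\section{Totally real points on modular curves}
\label{sec:real}

By a \emph{function} on a curve $X$ over $\Q$ we mean a non-constant rational function defined over~$\Q$. As in \cite{ks}, we call $f$ \emph{separating} if $f^{-1}(\PP^1(\R))=X(\R)$. A curve with a separating function is dividing. A separating function is unramified at every real point, as one sees from the local model $z\mapsto\pm z^e$. The pull-back of a non-separating function along a covering is non-separating. We will often use that $X_G$ has a rational cusp.

\begin{lemma}
\label{lemma:reduction}
Suppose that $d\ge2$ and that $(d,G)$ forces total reality. Then $G$ is of the form $C_N$ or $C_2\times C_N$, and $X_G$ has positive genus. It has infinitely many closed points of degree~$d$, all but finitely many of which are totally real. Every function of degree~$d$ on $X_G$ is separating.
\end{lemma}

\begin{proof}
The Weil pairing gives the shape of~$G$. Every number field has extensions of each degree $\ge2$ that are not totally real. Hence $G$ does not occur infinitely often in any degree properly dividing~$d$. In particular $X_G$ has positive genus. It follows that $N\ge10$ and that $Y_G$ is a fine moduli space, which gives the assertion on closed points.

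If $f$ has degree $d$ and is not separating, the set of $t\in\PP^1(\R)$ whose fibre contains a non-real point is open and non-empty. Hilbert sets are dense in $\PP^1(\R)$ \cite[Chapter~3]{serre}. So infinitely many fibres are closed points of degree~$d$ that are not totally real, a contradiction.
\end{proof}

From now on we assume that $X_G$ has positive genus. We use the following consequence of \cite[Corollary~14.3]{kato} and of the Galois invariance of the vanishing of $L(f,1)$ \cite{shi}: if $f$ is a newform of weight~$2$ with $L(f,1)\ne0$, then the associated Abelian variety $A_f$ has finitely many rational points.

\begin{lemma}
\label{lemma:periods}
Let $A$ be a simple Abelian variety over\/ $\Q$ of positive rank, let $\psi\colon X_G\to A$ be a morphism over\/~$\Q$, and let $\omega$ be a holomorphic $1$-form on $A(\CC)$. Then $\psi^*\omega$ has a continuous primitive on $X_G(\R)$.
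\end{lemma}

\begin{proof}
It suffices to show that $\psi^*\omega$ has integral $0$ over each connected component of $Y_G(\R)$.

Given an elliptic curve $E'$ with a point $P'$ of order $4N$, put $E_1=E'/\diam{2NP'}$. Let $P\in E_1$ be the image of~$P'$, and let $T$ be the non-zero point in the image of $E'[2]$. Then $\diam{P,T}\simeq C_{2N}\times C_2$. Put $E_2=E_1/\diam{NP+T}$; the image of $P$ in $E_2$ has order~$2N$. For $(E',P')=(\CC/(\Z+it\Z),1/4N)$ with $t>0$ we obtain
$$
E_1=\CC/(\Z+2it\Z),\quad P=1/2N,\quad T=it,\quad E_2=\CC/(\Z+(\tfrac12+it)\Z).
$$
Every elliptic curve over $\R$ is isomorphic to one of these curves $E_1$ or~$E_2$. Its real $N$-torsion lies in $\diam{P,T}$ or in the image of $\diam P$, respectively.

Thus the level structure at a given point of $Y_G(\R)$ can be written in terms of $P$ and~$T$. The same expression defines a morphism $\phi\colon X_1(4N)\to X_G$ over~$\Q$. The map $t\mapsto\phi(it)$ is an immersion of $(0,\infty)$ into $Y_G(\R)$ that tends to a cusp at both ends. It therefore parametrizes the component containing the given point.

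The pull-back of $\omega$ by $\psi\circ\phi$ is a linear combination of differentials $f(m\tau)\,d\tau$, with $f$ a newform such that $A_f$ is isogenous to~$A$. For these $f$ we have $L(f,1)=0$, and so $\int_0^{i\infty}f(m\tau)\,d\tau=0$.
\end{proof}

\begin{proposition}
\label{prop:function}
Suppose that $X_G$ has infinitely many closed points of degree~$d$, all but finitely many of which are totally real. Then $X_G$ has a function of degree~$d$.
\end{proposition}

\begin{proof}
Suppose not. Then $h^0(D)=1$ for every closed point $D$ of degree~$d$, and distinct such points have distinct classes. Let $J$ be the Jacobian of $X_G$, and let $W_e\subseteq\Pic^eX_G$ be the locus of effective classes. Since $X_G(\Q)\ne\emptyset$, every element of $W_e(\Q)$ contains an effective divisor defined over~$\Q$. By Faltings's theorem \cite{fal}, $W_e(\Q)$ is a finite union of cosets of subgroups of $J(\Q)$. Hence there are a closed point $D_0$ of degree~$d$ and a point $a\in J(\Q)$ of infinite order with $[D_0]+\Z a\subseteq W_d(\Q)$.

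The set $\bigcup_{0<e<d}(W_e(\Q)+W_{d-e}(\Q))$ is also a finite union of cosets, and it does not contain $[D_0]$. After replacing $a$ by a multiple, we may assume that it is disjoint from $[D_0]+\Z a$. Every class $[D_0]+na$ is then the class of a closed point of degree~$d$, which is totally real for all but finitely many~$n$.

Let $S$ be the identity component of the closure of $\Z a$ in $J(\CC)$. This is a real torus of positive dimension. As $X_G(\R)$ is compact, every class in $[D_0]+S$ contains an effective divisor supported on $X_G(\R)$.

Choose a simple quotient $q\colon J\to A$ over $\Q$ such that $q(a)$ has infinite order. Then $q(S)$ has positive dimension. So there are a closed one-parameter subgroup $\theta\mapsto\exp(\theta\lambda)$ of~$S$, with $\theta\in\R/\Z$, and a holomorphic $1$-form $\omega$ on $A(\CC)$ such that $(q^*\omega)(\lambda)\ne0$.

By the identity theorem, $[D_0]+\exp(z\lambda)$ lies in $W_d$ for all $z\in\CC$. It satisfies $h^0=1$ at $z=0$, hence outside a discrete set. The map $\Sym^dX_G\to W_d$ is an isomorphism over the locus where $h^0=1$. The unique effective divisor $D(z)$ in our class therefore depends meromorphically on~$z$, and it extends to a holomorphic map $\CC\to\Sym^dX_G$ because the target is projective. For real $\theta$ the divisor $D(\theta)$ is supported on $X_G(\R)$: this holds by uniqueness outside a discrete set, and then everywhere by continuity.

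Let $\psi$ be the composite of $q$ with the Abel--Jacobi map based at a rational cusp. Let $F$ be the primitive of $\psi^*\omega$ given by Lemma~\ref{lemma:periods}. The map $\theta\mapsto\sum_{x\in D(\theta)}F(x)$ is continuous and periodic. Locally it is a primitive of $q^*\omega$ along $\exp(\theta\lambda)$, so its derivative is the non-zero constant $(q^*\omega)(\lambda)$. This is impossible.
\end{proof}

\begin{corollary}
\label{cor:bound}
Suppose that $d\ge2$ and that $(d,G)$ forces total reality. Then $X_G$ has a function of degree~$d$, it is dividing, and $d\le g(X_G)+1$.
\end{corollary}

\begin{proof}
Lemma~\ref{lemma:reduction} and Proposition~\ref{prop:function} give a separating function of degree~$d$. Let $D$ be its polar divisor and $c$ a rational cusp. If $d\ge g(X_G)+2$, the base point free system $|D|$ has dimension at least~$2$. It then contains a rational divisor $D'\ge2c$ and a rational divisor $D''$ disjoint from~$D'$. A function with divisor $D'-D''$ has degree~$d$ and is ramified at~$c$, contrary to Lemma~\ref{lemma:reduction}.
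\end{proof}

\section{Dividing modular curves}
\label{sec:dividing}

\subsection{A combinatorial criterion}

Consider the graph whose vertices are the ordered pairs $(u,v)$ generating~$G$, with $(u,v)$ and $(-u,-v)$ identified. We join $(u,v)$ to
\begin{equation}
(u,-v),\qquad(v,u),\qquad(u,u-v),
\label{eq:edges}
\end{equation}
and we discard all loops.

\begin{lemma}
\label{lemma:graph}
The curve $X_G$ is dividing if and only if this graph is bipartite.
\end{lemma}

\begin{proof}
Via the intersection form on a lattice $\Lambda$, embeddings $G\to\CC/\Lambda$ correspond to surjections from $\Lambda$ to the dual of~$G$, which we identify with~$G$. Let $p_{u,v}(\tau)\in Y_G(\CC)$ be the point given by $\Z+\Z\tau$ with $1\mapsto u$ and $\tau\mapsto v$. Then $p_{-u,-v}=p_{u,v}$, and
$$
p_{u,v}(-\bar\tau)=\overline{p_{u,-v}(\tau)},\quad
p_{u,v}(1/\bar\tau)=\overline{p_{v,u}(\tau)},\quad
p_{u,v}(1-\bar\tau)=\overline{p_{u,u-v}(\tau)}.
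$$
Let $\mathcal T$ be the open triangle in the upper half-plane given by $0<\operatorname{Re}\tau<1/2$ and $|\tau|>1$. The complement of $j^{-1}(\PP^1(\R))$ in $X_G(\CC)$ is the disjoint union of the triangles $p_{u,v}(\mathcal T)$, one for each vertex, and their complex conjugates. By the formulae above, the neighbours of $p_{u,v}(\mathcal T)$ are the conjugates of the triangles indexed by~\eqref{eq:edges}.

An open side corresponding to a loop lies in $X_G(\R)$. Any other open side has no real point, since conjugation would interchange the two triangles adjacent to such a point. Removing the corners does not affect connectedness. So the components of $X_G(\CC)\setminus X_G(\R)$ correspond to those of the bipartite double cover of our graph. The graph is connected because $X_G(\CC)$ is, and the lemma follows.
\end{proof}

Assume that $X_G$ is dividing, and let $\eps$ be a colouring of the vertices by $\pm1$ in which neighbours have opposite colours. Then
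\begin{align}
\eps(u,-v)&=-\eps(u,v)&&\text{if }2u\ne0,\ 2v\ne0,\label{eq:odd}\\
\eps(v,u)&=-\eps(u,v)&&\text{if }v\ne\pm u,\label{eq:swap}\\
\eps(u,v+u)&=\eps(u,v)&&\text{if }2u\ne0,\ 2v\ne0,\ 2v+u\ne0.\label{eq:shift}
\end{align}
The last rule comes from the path through $(u,-v)$.

Write $G=\Z/N\Z$ and $t=0$, or $G=\Z/N\Z\times\Z/2\Z$ and $t=(0,1)$. For $k\in\Z/n\Z$ with $2k\ne0$, let $s_n(k)$ be the sign of $\sin(2\pi k/n)$. Fractions in the argument of $s_n$ are taken modulo~$n$.

\begin{lemma}
\label{lemma:local}
\begin{enumerate}
\item If $u$ has order $N$ and $G=\diam u\oplus\diam t$, there is a sign $\eta(u)$ such that $\eps(u,ku+t)=\eta(u)s_N(k)$ whenever $2k\not\equiv0\pmod N$.
\item If $2u\ne0$ and $\diam u$ has index at least $3$ in~$G$, then $\eps(v,u)$ depends only on $u$ and the class of $v$ modulo $\diam u$.
\item There is a character $\chi\colon(\Z/N\Z)^\times\to\{\pm1\}$ such that
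$$
\chi(k)=\begin{cases}
-s_N(k)s_N(1/k)\text{ for }k\ne\pm1&\text{if $G$ is cyclic},\\
s_N(k)s_N(1/k)\text{ for all }k&\text{otherwise}.
\end{cases}
$$
In the cyclic case we have $\eta(ku)=\chi(k)\eta(u)$. In the other case we have $\eta(a,1)=-\eta(a,0)$ for all units~$a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, $\eps(u,ku+t)$ is constant for $0<k<N/2$, and \eqref{eq:odd} gives~(1). In (2), the element $v$ generates $G/\diam u$, so $2v\notin\diam u$; now use \eqref{eq:shift} and~\eqref{eq:swap}.

If $G$ is cyclic and $k\ne\pm1$ is a unit, then \eqref{eq:swap} gives $\eta(ku)s_N(1/k)=-\eta(u)s_N(k)$. Moreover $\eta(-u)=\eta(u)$. Thus $\eta(ku)/\eta(u)$ is independent of~$u$, and is therefore a character. If $G$ is not cyclic, we apply \eqref{eq:swap} to the elements $(a,0)$ and $(ka,1)$ and find
$$
\eta(ka,1)s_N(1/k)=-\eta(a,0)s_N(k).
$$
For $k=1$ this says that $\eta(a,1)=-\eta(a,0)$. Hence $\eta(ka,0)/\eta(a,0)=s_N(k)s_N(1/k)$, and we conclude as before.
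\end{proof}

We record three elementary facts, for odd $n\ge3$. First,
\begin{equation}
s_{2n}(k)=-s_n(k/2)\quad\text{for }k\in(\Z/2n\Z)^\times.
\label{eq:half}
\end{equation}
Second, taking $x=1$ and $x=(n-1)/2$ shows that
\begin{equation}
s_n(2x)/s_n(x)\text{ is not constant on }(\Z/n\Z)^\times\text{ if }n\ge5.
\label{eq:double}
\end{equation}
Third, for $m\ge3$ prime to $n$ we have
\begin{equation}
-s_n(1/m)=s_m(1/n)=:\beta(m).
\label{eq:beta}
\end{equation}
Indeed, the least positive inverses $m'$ of $m$ modulo $n$ and $n'$ of $n$ modulo $m$ satisfy $m'/n+n'/m=1+1/mn$. For $j\ge1$, we have $\beta(2^{j+1})=1$ exactly when the digit of $2^j$ in the $2$-adic expansion of $1/n$ is~$0$.

\subsection{Proof of Theorem \ref{theorem:dividing}}

\begin{proposition}
\label{prop:cyclic}
If $X_1(N)$ has positive genus and is dividing, then $N\in\{13,17,18,25\}$.
\end{proposition}

\begin{proof}
We have $N=11$ or $N\ge13$. Suppose that $N=mr$ with $m,r\ge3$, and let $z\equiv1\pmod m$ be a unit modulo~$N$. Lemma~\ref{lemma:local} gives $\eps(1/z,mx)=\eps(1,mx)$, that is,
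\begin{equation}
s_r(zx)=\chi(z)s_r(x)\quad\text{for all }x\in(\Z/r\Z)^\times.
\label{eq:star}
\end{equation}
If $8\mid N$, take $m=4$ and $z=1+N/2$. Then \eqref{eq:star} gives $\chi(z)=1$, whereas $z=1/z$ gives $\chi(z)=-1$. If $N=4r$ with $r$ odd, take $m=4$ and $z\equiv2\pmod r$; this contradicts~\eqref{eq:double}. So $N=n$ or $N=2n$ with $n$ odd. If $3\mid n$ and $n>9$, take $m=3$ and $z\equiv-2\pmod n$; in view of \eqref{eq:half}, this also contradicts~\eqref{eq:double}. Hence $n=9$ or $3\nmid n$.

Let $N=n$. Then $\chi(2)=1$, and $\chi(m)=\beta(m)$ for $m$ prime to $n$ with $3\le m<n/2$. Applying this to the powers of~$2$, we get $n\equiv1\pmod{2^j}$ for the largest $2^j<n/2$. So $n=2\cdot2^j+1$ or $n=3\cdot2^j+1$. Suppose that $n>25$. In the first case $n\equiv5\pmod{12}$, and $\beta(6)\ne\beta(12)$. In the second case $n\ge49$ and $n\equiv7$ or $13\pmod{18}$, and $\beta(9)\ne\beta(18)$. Both contradict $\chi(2)=1$. This leaves $n\in\{13,17,25\}$.

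Let $N=2n$, so that $n\ge7$, and regard $\chi$ as a character modulo~$n$. By \eqref{eq:half} and \eqref{eq:beta} we have $\chi(2a)=\beta(4a)$ for $a$ prime to $n$ with $0<a<(n-1)/2$. Let $2^j$ be the largest power of $2$ less than $n-1$. The digits of $1/n$ are then determined up to that of~$2^j$. Since $1+2+8+32+\cdots=1/3$ in $\Z_2$, we find $n\equiv1$ or $3\pmod{2^{j+1}}$, according as $\chi(2)=1$ or~$-1$. As $3<n\le2^{j+1}+1$, it follows that $n=2^{j+1}+1$ and $\chi(2)=1$. If $n>9$, then $n\equiv17\pmod{24}$. In that case $\chi(6)=\beta(12)=1$ and $\chi(12)=\beta(24)=-1$, a contradiction. So $N=18$.
\end{proof}

\begin{proposition}
\label{prop:noncyclic}
If $X_1(2,N)$ has positive genus and is dividing, then $N\in\{10,14,16,26\}$.
\end{proposition}

\begin{proof}
Suppose that an odd prime $p$ divides $N$ and that $N/p\ge3$. Put $x=N/p$, which is even, and $u=(x,1)$. The subgroup $\diam u$ contains $t$ and has index $N/p$. So $\eps((1,0),u)=\eps((1,1),u)$ by Lemma~\ref{lemma:local}(2). But $u=x\cdot(1,i)+t$ for $i=0,1$, so these two signs are $\eta(1,0)s_N(x)$ and $\eta(1,1)s_N(x)$, which are opposite. Hence $N$ is a power of $2$ or twice an odd prime.

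If $N\ge32$ is a power of $2$, then $k=1+N/4$ is a square modulo~$N$, with inverse $1-N/4$. This gives $\chi(k)=-1$, which is absurd.

Let $N=2p$ with $p\ge5$, and take $n=p$ in~\eqref{eq:beta}. Now $\chi(2a)=-\beta(4a)$ for $0<a<p/2$. Let $2^j$ be the largest power of $2$ less than~$p$. Since $1+4+16+\cdots=-1/3$ in $\Z_2$, we find $p=2^{j+1}-1$ if $\chi(2)=1$, and $p=2^{j+1}-3$ if $\chi(2)=-1$. So $p\in\{5,7,13\}$ or $p\ge29$. Suppose that $p\ge29$. If $\chi(2)=1$, then $p\equiv7\pmod{24}$ and $\beta(12)\ne\beta(24)$, a contradiction. If $\chi(2)=-1$, the signs $\beta(12),\beta(24),\beta(48)$ must alternate. However, $1/p\equiv5$ or $37\pmod{48}$, so they are $+,+,+$ or $+,-,-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:dividing}]
It remains to see that the eight curves are dividing. The pairs $(2,C_{13})$ and $(2,C_{18})$ force total reality by \cite{bbdn}, the pair $(3,C_2\times C_{14})$ by \cite[Theorem~1.2]{bn}, and the pair $(5,C_{25})$ by Proposition~\ref{prop:25} below, whose proof does not use this section. Corollary~\ref{cor:bound} applies to these four. For the other four we write down a colouring.

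For $G=\Z/17\Z$, one checks that $-s_{17}(k)s_{17}(1/k)$ is the Legendre symbol $\chi(k)$ for $k\ne0,\pm1$. For non-zero $u$ and $v$, put
$$
\eps(u,v)=\chi(u)s_{17}(v/u),\qquad\eps(u,0)=-\chi(u),\qquad\eps(0,u)=\chi(u).
$$
This changes sign along all edges, because $s_{17}(1-k)=-s_{17}(k)$ for $k\ne0,1,1/2$.

For $G=(\Z/2\Z)^2\times\Z/p\Z$ with $p\in\{5,13\}$, one checks that $s_p(k/2)s_p(1/2k)$ is the Legendre symbol $\chi(k)$. Order the three non-zero elements of $(\Z/2\Z)^2$ cyclically. For distinct such elements, let $o(\alpha,\alpha')$ be $1$ if $\alpha'$ follows $\alpha$, and $-1$ otherwise. For non-zero $a$ and $b$, put $e(a,b)=\chi(a)s_p(b/2a)$ and $e(a,0)=e(0,a)=-\chi(a)$. Then $e(b,a)=e(a,b)=e(a,a-b)$ for all $(a,b)\ne(0,0)$, and $e(a,-b)=-e(a,b)$ if $ab\ne0$. So $\eps((\alpha,a),(\alpha',b))=o(\alpha,\alpha')e(a,b)$ is a colouring.

Finally, let $G=\Z/16\Z\times\Z/2\Z$. Here $s_{16}(k)s_{16}(1/k)=\chi(k)$ with $\chi(k)=\bigl(\frac2k\bigr)$. Extend $s_{16}$ to a map $s$ with $s(0)=-1$ and $s(8)=1$, so that $s(1-k)=-s(k)$ for all~$k$. For $u=(a,i)$ with $a$ odd, put
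$$
\eps(u,ku+t)=-\eps(ku+t,u)=(-1)^i\chi(a)s(k).
$$
The two prescriptions agree where they overlap, by the identity for~$\chi$. The only edges that need further checking join $((x,1),(a,i))$ to $((x,1),(x-a,1-i))$ with $x$ even. For these, $\chi(a)s(x/a)$ has to be invariant under $a\mapsto x-a$. Up to a sign independent of~$a$, this expression is $\bigl(\frac2a\bigr)$, $\bigl(\frac{-2}a\bigr)$ or $\bigl(\frac{-1}a\bigr)$ when $x\equiv0\pmod8$, $x\equiv4\pmod8$ or $x\equiv2\pmod4$, respectively. In each case it is invariant.
\end{proof}

\section{Elliptic curves with $25$-torsion over quintic fields}
\label{sec:25}

The curve $X=X_1(25)$ has genus~$12$. Its gonality over $\Q$ is~$5$ and its Jacobian has rank~$0$ \cite{dvh}. The diamond automorphism $\sigma=\diam6$ has order~$5$ and fixes the eight cusps of width~$5$; let $B$ be their sum. By the Hurwitz formula, the quotient by $\sigma$ is a cyclic covering $\pi\colon X\to\PP^1_\Q$ of degree~$5$. Its fibres give Emma Lehmer's quintic fields, as was shown by Darmon \cite{dar} and Lecacheux \cite{lec}. We need to know that there is no other pencil of degree~$5$, and the genus is too small for the Castelnuovo--Severi inequality to show this.

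\begin{lemma}
\label{lemma:unique}
Every function $h$ of degree $5$ on $X$ satisfies $h\circ\sigma=h$.
\end{lemma}

\begin{proof}
Suppose not. The functions $h_i=h\circ\sigma^i$ for $i\in\Z/5\Z$ are then distinct. Let $H_i$ be their polar divisors. For $i\ne j$, the pull-back of the diagonal of $\PP^1\times\PP^1$ under $(h_i,h_j)$ is linearly equivalent to $H_i+H_j$. It has the form $B+R_{ij}$, with $R_{ij}=R_{ji}$ effective of degree~$2$. Writing $\rho=\sigma^*$, we have $R_{i+1,j+1}=\rho R_{ij}$. The rational divisors $R_{01}+R_{23}$ and $R_{03}+R_{12}$ are linearly equivalent and of degree~$4$, so they are equal. With $R=R_{01}$, this reads
$$
R+\rho^2R=R_{03}+\rho R.
$$

Suppose that $R$ contains a point not fixed by~$\sigma$. Since $\rho R\le R+\rho^2R$, we must have $R=x_0+x_1$, where the points $x_i=\rho^ix_0$ form an orbit of length~$5$. It follows that $R_{03}=x_0+x_3$ and $R_{13}=\rho^3R_{03}=x_3+x_1$. Thus $h_0(x_0)=h_1(x_0)$ and $h_0(x_0)=h_3(x_0)$, but $h_1(x_0)\ne h_3(x_0)$. This is absurd.

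Hence $R=\rho R$, so $H_0$ and $H_2$ are linearly equivalent. We have $h^0(H_0)=2$, as otherwise subtracting a rational cusp would give a function of degree at most~$4$. Therefore $h\circ\sigma^2=\mu\circ h$ with $\mu\in\PGL_2(\Q)$ of order~$5$. No such element exists.
\end{proof}

\begin{proposition}
\label{prop:25}
The pair $(5,C_{25})$ forces the field to be cyclic over\/~$\Q$, and hence totally real.
\end{proposition}

\begin{proof}
By Hilbert's irreducibility theorem, infinitely many fibres of $\pi$ are closed points of degree~$5$. The sets $X(\Q)$ and $(\Pic^5X)(\Q)$ are finite. So all but finitely many closed points of degree dividing~$5$ have degree~$5$ and satisfy $h^0\ge2$. Such a point is the polar divisor of a function of degree~$5$, and is a fibre of $\pi$ by Lemma~\ref{lemma:unique}.
\end{proof}

\section{Proof of the main results}
\label{sec:main}

We first construct some non-separating functions from the Siegel functions $g_a=g_{(0,a/L)}$. Say that a cusp of $X_1(L)$ has \emph{type}~$m$, where $0\le m\le L/2$, if the marked point on the Tate curve is $q^{\pm m/L}$ times a root of unity. Types are preserved by the Galois action. For $0<m<L/2$ there are $\varphi(\gcd(m,L))$ cusps of type~$m$; in particular the cusp of type $m$ is rational if $\gcd(m,L)\le2$.

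Let $e_a$ be integers with $\sum e_a=0$ and $\sum e_aa^2\equiv0\pmod{\gcd(2,L)L}$. Then $\prod g_a^{e_a}$ is a modular unit on $X_1(L)$. For $L>4$, its order at a cusp of type $m$ is
$$
-\frac1{2L\gcd(m,L)}\sum_ae_a\,w(am),\qquad\text{where }w(k)=k(L-k)\text{ for }0\le k<L
$$
and $w$ has period~$L$; see \cite[Chapters 2 and~3]{kl} and \cite{str}. The divisor of this unit is rational, so a scalar multiple is defined over~$\Q$. Table~\ref{table:units} lists the units we use. All have order $0$ at the cusps of type~$0$.

\begin{table}[ht]
\small
$$
\begin{array}{c|l|l|c}
L&\text{unit}&\text{orders at types }1,2,\dots,\lfloor L/2\rfloor&\text{degree}\\\hline
17&g_1g_8/g_4g_7&1,2,0,0,-2,1,-1,-1&4\\
&g_1^2/g_2g_7&2,1,1,1,-1,0,-2,-2&5\\
&g_1^2g_4^2/g_2g_3g_5g_8&2,0,1,2,1,-3,-3,0&6\\\hline
25&g_1g_8/g_4g_7&1,2,3,0,0,0,-3,-1,2,0,-3,-1&8\\
&g_1g_2/g_3g_{11}&3,1,2,1,0,0,-3,-2,-4,0,0,2&9\\
&g_1^2/g_4g_6&3,4,3,0,0,-1,-1,-2,-1,0,-1,-4&10\\
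&g_1^2g_{10}/g_4g_5g_6&2,5,4,-1,0,-2,0,-1,-2,0,-2,-3&11\\
&g_1g_5^2g_8/g_4g_7g_{10}^2&3,0,1,2,0,2,-5,-3,4,0,-1,-3&12\\
&g_1^2g_5^2/g_4g_6g_{10}^2&5,2,1,2,0,1,-3,-4,1,0,1,-6&13\\\hline
32&g_1g_4g_{15}/g_3g_8g_{13}&2,2,0,0,-2,2,1,0,1,-2,-2,-2,0,0,2,0&10
\end{array}
$$
\caption{Modular units with a multiple zero at a rational cusp}
\label{table:units}
\end{table}

\begin{proof}[Proof of Theorem~\ref{theorem:real}]
The four pairs force total reality by \cite{bbdn}, \cite[Theorem~1.2]{bn} and Proposition~\ref{prop:25}.

Conversely, suppose that $(d,G)$ forces total reality. By Corollary~\ref{cor:bound} and Propositions \ref{prop:cyclic} and~\ref{prop:noncyclic}, the group $G$ is one of the eight groups in Theorem~\ref{theorem:dividing}, the curve $X_G$ has a function of degree~$d$, and $d\le g(X_G)+1$. Since $X_1(2,26)$ has genus~$25$, our assumption excludes $C_2\times C_{26}$. By Lemma~\ref{lemma:reduction}, we can exclude any other pair by exhibiting a non-separating function of degree~$d$. Let $c$ denote a rational cusp.

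For $G=C_2\times C_{10}$ the genus is $1$, so $d=2$. A function with polar divisor $2c$ is not separating.

For $G=C_{13}$ or $C_{18}$ the genus is $2$, and we must exclude $d=3$. The hyperelliptic map is separating by Lemma~\ref{lemma:reduction}, so $c$ is not a Weierstrass point. Hence there is a function with polar divisor~$3c$.

For $G=C_{17}$ the genus is $5$ and the gonality is~$4$. For $G=C_{25}$ the genus is~$12$, the gonality is~$5$, and there are only finitely many points of degree $6$ or~$7$ \cite{dvh}. Table~\ref{table:units} excludes all remaining degrees except for the pair $(5,C_{25})$.

For $G=C_2\times C_{14}$ the genus is~$4$. By \cite[\S\,3.1]{bn}, the curve is the smooth curve in $\PP^1\times\PP^1$ with equation
$$
(u^3+u^2-2u-1)v(v+1)+(v^3+v^2-2v-1)u(u+1)=0.
$$
It is not hyperelliptic, so we must exclude $d=4$ and $d=5$. The functions $u/v$ and $u/(v-1)$ have these degrees, and both have a double zero at $(0,\infty)$.

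For $G=C_2\times C_{16}$ the genus is~$5$, and $d\ge4$ by \cite{kam,jks}. The curve is a double covering of $X_1(16)$, which is not dividing. The latter has the model $y^2=x(x^2+1)(x^2+2x-1)$, with the non-Weierstrass point $(1,2)$, so it has functions of degrees $2$ and~$3$. Their pull-backs exclude $d=4$ and $d=6$.

To exclude $d=5$, we identify $X_1(2,16)$ with $X_1(32)/\diam{17}$. The identification sends $(E',P')$ to $E'/\diam{16P'}$ with the images of $P'$ and $E'[2]$. The involution $\diam{17}$ interchanges the types $m$ and $16-m$ for odd~$m$, and preserves the even types. It therefore preserves the divisor of the last unit in Table~\ref{table:units}. It also fixes the cusp of type~$14$, where the unit has order~$0$, so the unit itself is invariant. We obtain a function of degree~$5$ on the quotient, with a double zero at the image of the cusp of type~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:normal}]
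The two pairs force normality by \cite[Theorem~1.2]{bn} and Proposition~\ref{prop:25}. A normal field of odd degree is totally real. By Theorem~\ref{theorem:real}, it therefore suffices to exclude $G=C_2\times C_{26}$.

Suppose that $(d,G)$ forces normality for this group, and write $X=X_G$. Corollary~\ref{cor:bound} gives a function $f$ of degree~$d$. By Hilbert's irreducibility theorem, $\Q(X)/\Q(f)$ is Galois. So there is a subgroup $H\subseteq\Aut_\Q X$ of odd order such that $X/H$ has genus~$0$.

By Mazur's theorem \cite{maz}, every rational point of $X$ is a cusp. There are three cusps above each of the six rational cusps of $X_1(13)$, so $1\le\#X(\Q)\le18$. The stabilizer of a rational point in $\Aut_\Q X$ acts faithfully on the tangent line, and thus has order at most~$2$. Hence $\#\Aut_\Q X\le36$, and $\Aut_\Q X=\Aut(G)/\{\pm1\}\simeq S_3\times C_6$.

It follows that $H\subseteq A_3\times C_3$. The curve $X/(A_3\times C_3)$ is a double covering of $X_1(13)/C_3$. It is ramified above all four cusps, because the cusps of $X_1(13)$ have odd width and those of $X$ have even width. So it has positive genus, a contradiction.
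\end{proof}

\begin{remark}
We have not decided whether $(d,C_2\times C_{26})$ forces total reality for some $d\le26$. The curve $X_1(2,26)$ is dividing, so its topology gives no obstruction. To remove the exception from Theorem~\ref{theorem:real}, it would be enough to find a non-separating function in each degree $d\le26$ in which this curve has a function at all.
\end{remark}

\begin{example}
A group can have a totally real family without forcing total reality. The unit $f=g_1g_4/g_2g_8$ on $X_1(17)$ has simple zeros at the cusps of types $1,3,4,5$ and simple poles at those of types $2,6,7,8$. The arcs in the proof of Lemma~\ref{lemma:periods} join the cusp of type $m$ to that of type $\pm2m$ through a cusp of type~$0$. So $X_1(17)(\R)$ consists of two circles, which meet the rational cusps in the orders $1,2,4,8$ and $3,6,5,7$. Zeros and poles alternate on both circles, so $f$ takes every real value at four real points. Its rational fibres thus give infinitely many elliptic curves with a point of order $17$ over totally real quartic fields. The fibres of $g_1g_8/g_4g_7$ give infinitely many over quartic fields that are not totally real.
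\end{example}

\end{document}
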